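\documentclass[a4paper, oneside, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Tw}{\mathsf{T}}
\newcommand{\td}{\tau_d}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
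\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Fac}{Fac}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The number of summands of a $\td$-rigid pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G10, 16G20, 16E35, 18G80}

\begin{document}

\begin{abstract}
Rundsveen and Vaso proved that a $\td$-rigid pair $(M,P)$ over a truncated linear Nakayama algebra $\Lambda$ with a $d$-cluster tilting module satisfies $\abs{M}+\abs{P}\leq\abs{\Lambda}$, and left the case of a general algebra open. We prove the inequality for every finite-dimensional algebra when $d=2$, and for every $d$ when $\Lambda$ is a Nakayama algebra or a standard representation-finite algebra. No cluster tilting hypothesis is needed for either result. In that generality $d=2$ is the exact limit: a $3$-term presilting complex has at most $\abs{\Lambda}$ summands, whereas a $4$-term presilting complex over an algebra with four simple modules can have arbitrarily many. Finally, we show that for all sufficiently large $d$ the inequality fails even inside a $d$-cluster tilting module.
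\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Historical background and motivation}
Let $\Lambda$ be a finite-dimensional algebra, and let $\abs{X}$ count the isomorphism classes of indecomposable summands of an object $X$.

\subsubsection*{$\tau$-tilting theory.} Every $\tau$-rigid pair $(M,P)$ can be completed to a support $\tau$-tilting pair \cite{AIR}. As a consequence,
\begin{equation}\label{eq:bound}
\abs{M}+\abs{P}\leq\abs{\Lambda}.
\end{equation}
Equivalently, a $2$-term presilting complex has at most $\abs{\Lambda}$ summands.

\subsubsection*{Longer presilting complexes.} A silting complex has exactly $\abs{\Lambda}$ summands \cite{AI}. However, Liu and Zhou found a presilting complex without a silting completion \cite{LZ}. Using Krah's phantom category \cite{Krah}, Kalck found one which has $\abs{\Lambda}$ summands \cite{Kalck}, and Chang and Tang turned it into a module \cite{CT}. None of these has more than $\abs{\Lambda}$ summands. Self-orthogonal objects with too many summands do arise from the recent examples in \cite{XZ,OAI}, but they have infinite projective dimension.

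\subsubsection*{Motivation.} Jacobsen and J{\o}rgensen defined $\td$-rigid pairs in a $d$-cluster tilting subcategory \cite{JJ}. Such pairs give $(d+1)$-term presilting complexes \cite{MM}. Rundsveen and Vaso proved \eqref{eq:bound} for those truncated linear Nakayama algebras which admit a $d$-cluster tilting subcategory, and classified the cases of equality \cite[Theorem A]{RV}. For these algebras a $\td$-rigid pair is therefore \emph{summand-maximal}, meaning that no other has more summands, exactly when it has $\abs{\Lambda}$ summands.

For a general algebra, August, Haugland, Jacobsen, Kvamme, Palu and Treffinger showed that the pairs coming from functorially finite $d$-torsion classes are maximal and have $\abs{\Lambda}$ summands \cite{AHJKPT}. Two questions remained \cite[Remark 6.4]{RV}, the second of which is also raised in \cite{AHJKPT}. Does a summand-maximal $\td$-rigid pair always have $\abs{\Lambda}$ summands? Is a $\td$-rigid pair with $\abs{\Lambda}$ summands always maximal? Each of them asks whether \eqref{eq:bound} always holds.

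\subsection{This paper} The answer depends on $d$. Let $M$ be any module and $P$ a projective module. We call $(M,P)$ a \emph{$d$-presilting pair} if
\[
\mathbf{P}^\bullet_{(M,P)}\coloneqq P[d]\oplus\sigma_{\geq -d}\mathbf{P}^\bullet(M)
\]
is presilting, where the second summand consists of the first $d+1$ terms of a minimal projective resolution of $M$. When $M$ lies in a $d$-cluster tilting subcategory, this is the same as being $\td$-rigid.

\subsubsection*{Upper bounds.} Our first result extends the numerical part of \cite[Theorem A]{RV}.

\begin{theoremIntro}[Theorems \ref{thm:three} and \ref{thm:graded}]\label{A}
Let $\Lambda$ be a finite-dimensional algebra over a field. Every $d$-presilting pair over $\Lambda$ satisfies \eqref{eq:bound} in each of the following cases:
\begin{enumerate}
\item[(a)] $d=2$;
\item[(b)] $d$ is arbitrary, and $\Lambda$ is a linear or cyclic Nakayama algebra with any relations or, more generally, a standard representation-finite algebra.
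\end{enumerate}
In these cases a $\td$-rigid pair is summand-maximal if and only if it has $\abs{\Lambda}$ summands.
\end{theoremIntro}

\subsubsection*{$4$-term presilting complexes.} Part (a) holds for all $3$-term presilting complexes, and one more term is too many.

\begin{theoremIntro}[Theorem \ref{thm:four} and Corollary \ref{cor:four}]\label{B}
Over any field and for any $m\geq2$ there exist
\begin{enumerate}
\item[(a)] an algebra with $4$ simple modules and a $4$-term presilting complex with $m$ summands;
\item[(b)] an algebra with $16$ simple modules and a module $N$ of projective dimension at most $3$ with $\Ext^{>0}(N,N)=0$ and $\abs{N}=m+12$.
\end{enumerate}
Hence \eqref{eq:bound} holds for all $d$-presilting pairs over all algebras if and only if $d\leq2$.
\end{theoremIntro}

\subsubsection*{$d$-cluster tilting modules.} Few algebras admit a $d$-cluster tilting subcategory, so Theorem \ref{B} does not settle the two questions. Our last result does.

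\begin{theoremIntro}[Section \ref{subsec:proofC}]\label{C}
There is an integer $d_0$ with the following property. For every $d\geq d_0$, every $e\geq1$ and every field of characteristic zero, there are a connected self-injective algebra $\Lambda$, a $d$-cluster tilting $\Lambda$-module $C$ and a $\td$-rigid module $M\in\add C$ with $\abs{M}\geq\abs{\Lambda}+e$.
\end{theoremIntro}

We do not compute $d_0$. Inside $d$-cluster tilting subcategories the range $3\leq d<d_0$ remains open.

\subsection{Structure} Section 2 fixes notation. Theorem \ref{A} is proved in Section 3 and Theorem \ref{B} in Section 4. Section 5 builds a family of presilting objects with prescribed behaviour under the Serre functor. Section 6 places this family in a $d$-cluster tilting subcategory, which proves Theorem \ref{C}. The three proofs are independent of each other. Section 7 compares the results with those of \cite{RV}.

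\section{Preliminaries}
\subsection{Notation and conventions}
Algebras are finite-dimensional over a field $\K$, modules are finitely generated right modules, and $\Db(\Lambda)=\Db(\m\Lambda)$. We write $D$ for the $\K$-dual, $\Hom^t(X,Y)$ for $\Hom(X,Y[t])$, and $\Hom^*$ for $\bigoplus_t\Hom^t$. Two objects are \emph{orthogonal} if $\Hom^*$ vanishes between them in both directions. We put $\cA^\perp=\{Y\mid\Hom^*(\cA,Y)=0\}$ and define ${}^\perp\cA$ dually. In a semiorthogonal decomposition $\langle\cA_1,\dots,\cA_r\rangle$ we have $\Hom^*(\cA_j,\cA_i)=0$ for $j>i$.

An object $X$ is \emph{presilting} if $\Hom^{>0}(X,X)=0$. It is \emph{silting} if moreover $\thick X$ is the whole category, and \emph{completable} if it is a summand of a silting object.

\subsection{$d$-cluster tilting subcategories and $\td$-rigid pairs}
A functorially finite subcategory $\cU$ of $\m\Lambda$ or $\Db(\Lambda)$ is \emph{$d$-cluster tilting} if it equals both its left and its right orthogonal with respect to $\Ext^1,\dots,\Ext^{d-1}$. Set $\td=\tau\Omega^{d-1}$ and $\td^-=\tau^-\Omega^{1-d}$. A $d$-cluster tilting subcategory $\cU\subseteq\m\Lambda$ is closed under both. A pair $(M,P)$ with $M\in\cU$ and $P$ projective is \emph{$\td$-rigid} if $\Hom(M,\td M)=0=\Hom(P,M)$. This holds if and only if $\mathbf{P}^\bullet_{(M,P)}$ is presilting, and that complex has $\abs{M}+\abs{P}$ summands; see \cite{MM} and \cite[Section 5.1]{RV}.

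\subsection{Complexes as modules}
Let $A$ be an algebra and $r\geq1$. Let $R_r$ be the path algebra of the linearly oriented quiver $\mathbb{A}_{r+1}$ modulo its radical square, and put $B=A\otimes R_r$. A $B$-module is the same as a complex of $A$-modules in degrees $-r,\dots,0$. Let $\Delta$ be the sum of the $r$ contractible complexes $A\xrightarrow{1}A$ in this range. It is a projective $B$-module with $r\abs{A}$ summands, while $\abs{B}=(r+1)\abs{A}$.

\begin{lemma}[{\cite[Sections 2 and 3]{CT}}]\label{lem:CT}
If $X\in\m B$ is a complex of projective $A$-modules, then $X$ has projective dimension at most $r$, and $\Ext^t_B(X,Y)\cong\Hom^t_{\Db(A)}(X,Y)$ for all $Y\in\m B$ and $t\geq1$. In particular, if $X$ is a minimal presilting complex, then $N=X\oplus\Delta$ satisfies
\[
\Ext_B^{>0}(N,N)=0\quad\text{and}\quad\abs{N}-\abs{B}=\abs{X}-\abs{A}.
\]
\end{lemma}

\section{Upper bounds}
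\subsubsection*{Aim.} We prove Theorem \ref{A}. Completions are not available, so in both parts we bound the number of summands by producing a nondegenerate pairing.

\subsection{$3$-term presilting complexes}
Let $(\cV^{\leq0},\cV^{\geq0})$ be a bounded t-structure, and let $\cT$ be the torsion class of a torsion pair in its heart. Then $\{Y\in\cV^{\leq0}\mid H^0Y\in\cT\}$ is the aisle of a bounded t-structure, the \emph{tilt} at $\cT$ \cite{HRS}. Iterated tilts have been used to study tilting objects, for example in \cite{FMT}. We show that two tilts can be performed without any generation hypothesis.

\begin{theorem}\label{thm:three}
Let $X\in\Kb(\proj\Lambda)$ be a presilting complex concentrated in degrees $-2,-1,0$, with pairwise non-isomorphic indecomposable summands $X_1,\dots,X_r$. Then $[X_1],\dots,[X_r]$ are linearly independent in $K_0(\proj\Lambda)$. In particular $\abs{X}\leq\abs{\Lambda}$.
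\end{theorem}

\begin{proof}
Say that a bounded t-structure on $\Db(\Lambda)$ has \emph{width $w$} if $X\in\cV^{\leq0}$ and $\Hom^t(X,\cV^{\leq0})=0$ for $t>w$. The standard t-structure has width $2$.

Consider a t-structure of width $w\geq1$, with heart $\cH$ and cohomology functor $H^0$, and put $\bar X=H^0X$. The functor $\Hom^w(X,-)$ is right exact on $\cH$, and $\Hom^w(X,Y)=\Hom^w(X,H^0Y)$ for $Y\in\cV^{\leq0}$. Hence
\[
\cT_w=\{Y\in\cH\mid\Hom^w(X,Y)=0\}
\]
is closed under quotients and extensions. It contains $\bar X$, as $X$ is presilting. If a torsion pair in $\cH$ has torsion class $\cT$ with $\bar X\in\cT\subseteq\cT_w$, then the tilt at $\cT$ has width $w-1$.

For the standard t-structure the heart is a length category, so we may take $\cT=\cT_2$. This gives a t-structure of width $1$, whose heart $\cH$ need not be a length category. For $Y\in\cH$ the space $\Hom(X,Y)=\Hom(\bar X,Y)$ is finite-dimensional. Let $Y'\subseteq Y$ be the image of the evaluation map $\Hom(\bar X,Y)\otimes\bar X\to Y$. In the exact sequence
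\[
\Hom(X,Y')\to\Hom(X,Y)\to\Hom(X,Y/Y')\to\Hom^1(X,Y')
\]
the first map is onto, and the last term vanishes since $Y'\in\Fac\bar X\subseteq\cT_1$. Thus $\Hom(\bar X,Y/Y')=0$, and $\Fac\bar X$ is the torsion class of a torsion pair. Tilting at it gives a t-structure of width $0$.

For this last t-structure we have $\Hom^t(X,Y)=\Hom(X,H^tY)$ for all $Y$ and $t$. Choose $f_j\colon X_j'\to X_j$ in $\add X$ such that the image of $\Hom(X,f_j)$ is $\rad(X,X_j)$, and put $Z_j=H^0(\cone f_j)$. Since $\Hom^1(X,X_j')=0$, we obtain
\[
\Hom^*(X_i,Z_j)=\Hom(X_i,\cone f_j)=\Hom(X_i,X_j)/\rad(X_i,X_j).
\]
So the Euler pairing of $[X_i]$ with $[Z_j]$ is nonzero precisely when $i=j$.
\end{proof}

\subsection{Homogeneous endomorphism algebras}
The next argument uses graded Cartan matrices, in the spirit of \cite{Wilson}.

\begin{theorem}\label{thm:graded}
Let $C$ be a generator of $\m\Lambda$ with $\End(C)\cong\K Q/I$, where $I$ is admissible and homogeneous for the path length. Then \eqref{eq:bound} holds for every $d\geq1$ and every $d$-presilting pair $(M,P)$ with $M\in\add C$.
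\end{theorem}

\begin{proof}
We may assume that $\Lambda$ is basic, and hence a summand of $C$. Path length grades $\Lambda=\End(\Lambda)$ with $\rad\Lambda=\Lambda_{>0}$. It also grades the indecomposable summands $M_i=\Hom(\Lambda,M_i)$ of $M$, and so their minimal projective resolutions. Write $\dim_q$ for the graded dimension. The matrix $H=(\dim_q\Hom(M_i,M_j))_{i,j}$ has entries in $\ZZ[q]$ and is the identity at $q=0$. Its rank over $\QQ(q)$ is therefore $\abs{M}$.

The complex $X=\mathbf{P}^\bullet_{(M,P)}$ lies in a triangle $H^{-d}(X)[d]\to X\to M$, which shows that $\Hom^{>0}(X,M)=0$. Hence $\Hom(P,M)=0$ and
\[
0\to\Hom(M_i,M_j)\to\Hom(\mathbf{P}^0(M_i),M_j)\to\dots\to\Hom(\mathbf{P}^{-d}(M_i),M_j)\to0
\]
is exact. Taking graded dimensions gives $H_{ij}=\sum_vg_{iv}\dim_q(M_je_v)$, where $v$ runs through the vertices of $\Lambda$ and $g_{iv}\in\ZZ[q^{\pm1}]$ does not depend on $j$. Vertices with $e_v\Lambda\in\add P$ contribute nothing. So $H$ has rank at most $\abs{\Lambda}-\abs{P}$.
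\end{proof}

A representation-finite algebra is \emph{standard} if its Auslander algebra is given by the mesh relations, and these are homogeneous. This proves Theorem \ref{A}(b). Besides the Nakayama bound quiver algebras, the class contains all representation-finite algebras over an algebraically closed field of characteristic different from $2$ \cite{BGRS}. The last sentence of Theorem \ref{A} follows because $(\Lambda,0)$ is $\td$-rigid.

\section{$4$-term presilting complexes}
\subsubsection*{Aim.} We prove Theorem \ref{B}. We begin with $m$ complexes whose only extensions of positive degree have degree $2$. We then pass to a square-zero extension of the algebra in which all of these are obstructed.

\subsection{A monomial algebra}
Fix $m\geq2$. Consider the quiver with vertices $0,1,2,3$ and with $m$ arrows $x_1,\dots,x_m$ from $p$ to $p+1$ for each $p<3$. Let $\Gamma$ be its path algebra modulo all paths $x_jx_j$. With three vertices and $m=2$ this would be the algebra used in \cite{LZ}. Put
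\[
X_j=\bigl(e_3\Gamma\xrightarrow{x_j}e_2\Gamma\xrightarrow{x_j}e_1\Gamma\xrightarrow{x_j}e_0\Gamma\bigr),
\]
in degrees $-3,\dots,0$. For a $\Gamma$-bimodule $J$ let $C_{ij}(J)$ be the total complex $\Hom_\Gamma(X_i,X_j\otimes_\Gamma J)$. It is exact in $J$, and its term of degree $t$ is $\bigoplus_pe_pJe_{p+t}$. For an algebra homomorphism $\Gamma\to A$ we have
\begin{equation}\label{eq:Cij}
H^tC_{ij}(A)=\Hom^t_{\Db(A)}(X_i\otimes_\Gamma A,X_j\otimes_\Gamma A).
\end{equation}

\begin{lemma}\label{lem:Gamma}
We have $\dim H^0C_{ij}(\Gamma)=\delta_{ij}$ and $H^1C_{ij}(\Gamma)=H^2C_{ij}(\Gamma)=0$.
\end{lemma}

\begin{proof}
Identify paths with words in $x_1,\dots,x_m$ having no two equal adjacent letters. After adjusting signs, the differential is $(f_p)_p\mapsto(x_jf_{p+1}-f_px_i)_p$ in even degrees and $(f_p)_p\mapsto(x_jf_{p+1}+f_px_i)_p$ in odd degrees. The claim on $H^0$ is immediate.

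Suppose that $x_jf=gx_i$ with $f,g$ homogeneous of positive length. Every word in this element starts with $x_j$ and ends with $x_i$, so the element has the form $x_jhx_i$. The kernel of left multiplication by $x_j$ is spanned by the words starting with $x_j$, and similarly on the right. Hence
\[
f=hx_i+x_jf',\qquad g=x_jh+g'x_i
\]
for some $f',g'$. This says that every $2$-cocycle is a coboundary.

Now let $(f_0,f_1,f_2)$ be a $1$-cocycle. If $i=j$, the same observation shows that each $f_p$ is a multiple of $x_j$, and all such triples are coboundaries. If $i\neq j$, it shows that $f_p=a_px_j-b_px_i$ for scalars with $a_p=b_{p+1}$. This is the coboundary of $(b_0,b_1,b_2,a_2)$.
\end{proof}

Let $W=e_0\Gamma e_3$, which is an ideal, and put $\bar\Gamma=\Gamma/W$. The complex $C_{ij}(W)$ is $W$ in degree $3$. By Lemma \ref{lem:Gamma}, the only cohomology of $C_{ij}(\bar\Gamma)$ in positive degree is $H^2$, and the connecting map identifies it with a subspace $W_{ij}\subseteq W$.

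\subsection{The square-zero extension}
\begin{lemma}\label{lem:V}
For each $a\in\{1,\dots,m\}$ there is a $\bar\Gamma$-module $V_a$ with $V_ae_3=\K z_a$ such that, for all $i$,
\[
\Hom^1(X_i,V_a)=\Hom^2(X_i,V_a)=0\quad\text{and}\quad\dim\Hom^3(X_i,V_a)=\delta_{ia}.
\]
\end{lemma}

\begin{proof}
Take the bases $\{u_l\}_{l\neq a}$, $\{v_1,\dots,v_m\}$, $\{w_1,\dots,w_m\}$ and $\{z_a\}$ at the vertices $0,1,2,3$. For $l\neq a$ set
\[
u_lx_l=v_l,\qquad v_lx_i=w_l\ \ (i\neq l),\qquad v_ax_i=w_i\ \ (\text{all }i),\qquad w_ax_l=z_a,
\]
and let all other products of a basis vector with an arrow vanish. Each $x_ix_i$ acts as zero. So does each path of length three, because $w_l$ is killed by all arrows for $l\neq a$.

The complex $\Hom(X_i,V_a)$ is $V_a$ with differential $x_i$. If $i\neq a$, the first map has image $\K v_i$. The second has kernel $\K v_i$ and image $\bigoplus_{l\neq a}\K w_l$. The third is onto and has this image as its kernel. If $i=a$, the second map is bijective and the other two vanish.
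\end{proof}

\begin{theorem}\label{thm:four}
There is a homomorphism $\Gamma\to A$, with $\abs{A}=4$, such that the complexes $X_j\otimes_\Gamma A$ are indecomposable and pairwise non-isomorphic, and their sum is presilting.
\end{theorem}

\begin{proof}
The anti-involution of $\Gamma$ given by $e_p\mapsto e_{3-p}$ and $x_j\mapsto x_j$ turns $V_b$ into a left module $V_b^\circ$, with $X_j\otimes_\Gamma V_b^\circ\cong\Hom(X_j,V_b)[3]$. We have
\[
C_{ij}(V_b^\circ\otimes_\K V_a)=(X_j\otimes_\Gamma V_b^\circ)\otimes_\K\Hom(X_i,V_a).
\]
By Lemma \ref{lem:V}, the first factor has cohomology only in degrees $-3$ and $0$, and the second only in degrees $0$ and $3$. The cohomology of positive degree therefore vanishes unless $(a,b)=(i,j)$. In that case it is spanned by $z_b\otimes z_a$, in degree $3$.

Choose linear projections $\mu_{ab}\colon W\to W_{ab}$ and define
\[
J=\bigoplus_{a,b}W_{ab}\otimes_\K(V_b^\circ\otimes_\K V_a),\qquad\mu\colon W\to J,\quad w\mapsto\sum_{a,b}\mu_{ab}(w)\otimes z_b\otimes z_a.
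\]
Here $W_{ab}$ is only a multiplicity space. The element $z_b\otimes z_a$ lies in $e_0(V_b^\circ\otimes V_a)e_3$ and is killed by the arrows on both sides, so $\mu$ is a bimodule map. Since $WJ=JW=0$, the elements $(w,-\mu(w))$ form an ideal of the trivial extension $\Gamma\ltimes J$. Let $A$ be the quotient. Then $J$ is a square-zero ideal of $A$ with $A/J=\bar\Gamma$, so $\abs{A}=4$.

The sequence $0\to J\to A\to\bar\Gamma\to0$ is the pushout of $0\to W\to\Gamma\to\bar\Gamma\to0$ along $\mu$. Hence its connecting map
\[
W_{ij}=H^2C_{ij}(\bar\Gamma)\longrightarrow H^3C_{ij}(J)=W_{ij}
\]
is the restriction of $\mu_{ij}$, which is the identity. Neither $C_{ij}(\bar\Gamma)$ nor $C_{ij}(J)$ has any other cohomology in positive degree. Thus $H^{>0}C_{ij}(A)=0$, and the sum is presilting by \eqref{eq:Cij}.

Finally, $\dim H^0C_{ij}(\bar\Gamma)=\delta_{ij}$, so over $\bar\Gamma$ the complexes are indecomposable and pairwise non-isomorphic. As $J$ is nilpotent, $-\otimes_A\bar\Gamma$ kills no nonzero object of $\Kb(\proj A)$. The same therefore holds over $A$.
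\end{proof}

Lemma \ref{lem:CT} with $r=3$ now gives the rest of Theorem \ref{B}.

\begin{corollary}\label{cor:four}
The algebra $A\otimes R_3$ has $16$ simple modules and a module $N$ of projective dimension at most $3$ with $\Ext^{>0}(N,N)=0$ and $\abs{N}=m+12$. The pair $(N,0)$ is $d$-presilting for every $d\geq3$.
\end{corollary}

\section{Presilting objects of different Calabi--Yau dimensions}
\subsubsection*{Aim.} For Theorem \ref{C} we need many presilting objects which the Serre functor shifts by different amounts. We obtain them in Proposition \ref{prop:core} by repeated gluing. From now on $\K=\QQ$.

\subsection{Preliminaries}
An \emph{exceptional category} is a pretriangulated dg category with finite-dimensional spaces $\Hom^*$ and a full exceptional sequence. The length of the sequence is its \emph{rank}. Such a category has a Serre functor $\Se$. We write $\hom$ for morphism complexes. Functors and tensor products are derived, and all values of our bimodules have finite-dimensional total cohomology.

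We call $\cC$ an \emph{extension} of $\cA$ if $\cC=\langle\cA,E_1,\dots,E_t\rangle$ with each $E_i$ exceptional. By mutation, $\cC$ is an extension of the subcategory generated by any subsequence of a full exceptional sequence. We use the following immediate fact throughout. If $\cC=\langle\cC_1,\dots,\cC_r\rangle$ and $T_i$ is (pre)silting in $\cC_i$, then $\bigoplus_iT_i[s_i]$ is (pre)silting in $\cC$ once all $s_{i+1}-s_i$ are large. So exceptional categories have silting objects, and completable objects remain completable in extensions.

Let $\cH(Z,Z')$ be a bimodule, contravariant in $Z\in\cA$ and covariant in $Z'\in\cA'$. The \emph{gluing} $\cA\times_\cH\cA'=\langle\cA,\cA'\rangle$ has $\hom(Z_{(1)},Z'_{(2)})=\cH(Z,Z')$, where the subscripts indicate the component \cite{KL,Orlov}. For $\varphi\in H^0\cH(Y,Y')$, the cone $U$ of $\varphi\colon Y_{(1)}\to Y'_{(2)}$ satisfies
\begin{equation}\label{eq:glue}
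\begin{aligned}
\hom(Z_{(2)},U)&=\hom(Z,Y'),\qquad\hom(U,Z_{(1)})=\hom(Y,Z)[-1],\\
\hom(Z_{(1)},U)&=\cone\bigl(\hom(Z,Y)\to\cH(Z,Y')\bigr),\\
\hom(U,Z_{(2)})&=\cone\bigl(\hom(Y',Z)\to\cH(Y,Z)\bigr)[-1],\\
\hom(U,U)&=\cone\bigl(\hom(Y,Y)\oplus\hom(Y',Y')\to\cH(Y,Y')\bigr)[-1].
\end{aligned}
\end{equation}
All maps here are given by composition with $\varphi$.

\begin{definition}
A bimodule $\cB$ \emph{links} $U\in\cC$ to $U'\in\cC'$ if there is $\beta\in H^0\cB(U,U')$ which induces quasi-isomorphisms $\hom(-,U)\to\cB(-,U')$ and $\hom(U',-)\to\cB(U,-)$.
\end{definition}

Links compose by tensor product. Let $F\colon\cC\to\cC'$ be a functor. If $F$ is bijective on $\Hom^*(-,U)$, then $\hom(F-,-)$ links $U$ to $FU$. If $F$ is bijective on $\Hom^*(U,-)$, then $\hom(-,F-)$ links $FU$ to $U$. In particular, a fully faithful functor gives links in both directions.

\begin{lemma}\label{lem:links}
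Let $\cA$, $\cC$ and $\cK$ be exceptional categories.
\begin{enumerate}
\item[(a)] Let $\cH\to\cH'$ be a morphism of $\cA$-bimodules with cone $\cN$, and let $F\colon\cA\times_\cH\cA\to\cA\times_{\cH'}\cA$ be the induced functor. Let $U$ be the cone of some $\varphi\in H^0\cH(Y,Y)$. If $\cN(-,Y)$ is acyclic, then $\hom(F-,-)$ links $U$ to $FU$. If $\cN(Y,-)$ is acyclic, then $\hom(-,F-)$ links $FU$ to $U$.
\item[(b)] If a bimodule $\cB$ links a completable object $U_0\in\cK$ to $U\in\cC$, then $U$ is completable in some extension of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:glue}. For (b), put $\cG=\cK\times_\cB\cC$. By \eqref{eq:glue} we have $\cone\beta\in\cK^\perp\cap{}^\perp\cC$. The mutation equivalence $\cC\simeq\cK^\perp$ thus sends $U$ to $\cone\beta$, and it makes $\cG=\langle\cK^\perp,\cK\rangle$ an extension of $\cC$. The mutation equivalence $\cK\simeq{}^\perp\cC$ sends $U_0$ to $(\cone\beta)[-1]$. Hence $\cone\beta$ is completable in $\cG=\langle\cC,{}^\perp\cC\rangle$.
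\end{proof}

\subsection{Spherical objects}
Fix $m\geq2$, and let $\cO_1,\dots,\cO_m$ be the structure sheaves of distinct rational points of $\mathbb{P}^1$. Let $\cA$ be the gluing of two copies of $\Db(\operatorname{coh}\mathbb{P}^1)$ along $\bigoplus_j\hom(-,\cO_j)\otimes\hom(\cO_j,-)$. It is exceptional of rank $4$. Let $Y_j$ be the cone of $1\otimes1\colon(\cO_j)_{(1)}\to(\cO_j)_{(2)}$. These objects are pairwise orthogonal. They are modelled on the spherical objects of categorical resolutions of nodes; compare \cite{KS}.

Let $\xi$ span $\Ext^1(\cO_j,\cO_j)$. By \eqref{eq:glue}, $\Hom^*(Y_j,Y_j)$ is spanned by the identity and a class $\varepsilon$ of degree $3$, represented by $\xi\otimes\xi$. Moreover, up to shift,
\[
\Hom^*(Z_{(1)},Y_j)=\Hom^*(Z,\cO_j)\otimes\xi,\qquad\Hom^*(Y_j,Z_{(2)})=\xi\otimes\Hom^*(\cO_j,Z).
\]
So for objects of either component, the composition pairing into $\QQ\varepsilon$ is the Serre pairing for $\cO_j$, which is perfect. Thus $Y_j$ is $3$-spherical.

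By \cite{ST}, the twists $\Tw_jZ=\cone(\hom(Y_j,Z)\otimes Y_j\to Z)$ are commuting autoequivalences. We have $\Tw_jY_j\cong Y_j[-2]$, and the natural map $Z\to\Tw_jZ$ is invertible when $Z$ is orthogonal to $Y_j$. Call a morphism a \emph{$j$-equivalence} if its cone is orthogonal to $Y_j$. By duality it suffices to test this with $\Hom^*(-,Y_j)$.

\begin{lemma}\label{lem:W}
For each $j$ there is an object $W_j\in\cA$ with the following properties.
\begin{enumerate}
\item[(a)] It is orthogonal to $Y_i$ for $i\neq j$, and $\Hom^*(W_j,Y_j)=\QQ\oplus\QQ[-7]$.
\item[(b)] There is a $j$-equivalence $W_j\to\Tw_jW_j[2]$.
\item[(c)] There is a $j$-equivalence $W_j\to L_j\oplus L_j[7]$, where $L_j$ is exceptional and $\Hom^*(L_j,Y_j)=\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $L=(\cO_{\mathbb{P}^1})_{(2)}$ is exceptional, and $\Hom^*(L,Y_i)=\QQ$ for all $i$. For $a\in\ZZ_{\geq0}^m$ put $L(a)=\Tw_1^{a_1}\cdots\Tw_m^{a_m}L$. Then $\Hom^*(L(a),Y_i)$ is spanned by one map $L(a)\to Y_i[-2a_i]$. For $I\subseteq\{1,\dots,m\}$ with indicator vector $1_I$ there is a triangle
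\begin{equation}\label{eq:L}
L(a)\to L(a+1_I)\to\bigoplus_{i\in I}Y_i[-2a_i-2].
\end{equation}
Its first map is an $i$-equivalence for $i\notin I$. Since $\Hom^3(L(a),L(a))=0$, the map $L(a)\to\bigoplus_{i\in I}Y_i[-2a_i]$ lifts to
\[
t_I\colon L(a)\to L(a+1_I)[2].
\]
For $i\in I$ this induces a nonzero map between the one-dimensional spaces $\Hom^*(-,Y_i)$, so it is an $i$-equivalence. Induction with \eqref{eq:L} also gives $\Hom^t(L,L(a))=0$ for $t>2\max_ia_i$.

Now let $I$ be the complement of $\{j\}$ and $a=4\cdot1_I$. Let $\theta\colon L\to L(a)[8]$ be a composite of four maps $t_I$. Define $W_j$ by the triangle
\[
L(a)[7]\to W_j\to L\xrightarrow{\theta}L(a)[8].
\]
As $\theta$ is an $i$-equivalence for $i\neq j$, and $\Hom^*(L(a),Y_j)=\QQ$, we get (a).

Put $L_j=\Tw_jL(a)[2]$. Then $\Hom^*(L_j,Y_j)=\QQ$, and $\Hom(L,L_j[8])=0$ by the vanishing above. The $j$-equivalences $t_{\{j\}}\colon L\to\Tw_jL[2]$ and $t_{\{j\}}[8]\colon L(a)[8]\to L_j[8]$ therefore form a commutative square with $\theta$ and $\Tw_j\theta[2]$. Completing it to a morphism of triangles gives (b), by the five lemma.

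By the same vanishing, $t_{\{j\}}[7]\colon L(a)[7]\to L_j[7]$ extends to $W_j$. Combine this extension with the composite $W_j\to L\to L(a)\to L_j$, in which the last two maps are $j$-equivalences. On $\Hom^*(-,Y_j)$ the resulting map is nonzero in degrees $0$ and $7$. This proves (c).
\end{proof}

\subsection{Removing the class of positive degree}
For morphisms $u\colon W\to Y$ and $v\colon Y\to W'$ in $\cA$, define the bimodule
\[
\cH(u,v)=\cone\bigl(\hom(-,W)\otimes\hom(W',-)\to\hom(-,Y)\otimes\hom(Y,-)\bigr).
\]
Choose nonzero maps $u_j\colon W_j\to Y_j$ and $v_j\colon Y_j\to W_j[-4]$. By Lemma \ref{lem:W}(a) and duality, they exist and are unique up to scalars. Let $\cC$ be the gluing of two copies of $\cA$ along $\bigoplus_j\cH(u_j,v_j)$. It has rank $8$. Let $U_j\in\cC$ be the cone of $1\otimes1\colon(Y_j)_{(1)}\to(Y_j)_{(2)}$. These objects are pairwise orthogonal.

Each of $\Hom^*(Y_j,W_j)$ and $\Hom^*(W_j[-4],Y_j)$ has a basis in degrees $3$ and $-4$. By duality, composition with $u_j$, respectively $v_j$, sends the class of degree $3$ to a nonzero multiple of $\varepsilon$. The tensor product of the two spaces has a basis in degrees $6,-1,-1,-8$, and its image in $\Hom^*(Y_j,Y_j)^{\otimes2}$ is $\QQ\,\varepsilon\otimes\varepsilon$. Now \eqref{eq:glue} gives
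\begin{equation}\label{eq:EndU}
\Hom^*(U_j,U_j)=\QQ\oplus\QQ^2[1]\oplus\QQ[8].
\end{equation}

\begin{lemma}\label{lem:shift}
There is one $\cC$-bimodule which links $U_j$ to $U_j[-2j]$ for every $j$.
\end{lemma}

\begin{proof}
Since links compose, it is enough to find for each $j$ a bimodule linking every $U_i$ to $U_i[-2\delta_{ij}]$. We drop the index $j$ from $Y,W,u,v$. Write $\cC(u',v')$ for the category obtained by replacing the $j$-th summand $\cH(u,v)$ with $\cH(u',v')$, and keep the names $U_i$ for the corresponding cones.

Put $\tilde W=\Tw_jW[2]$ and let $t\colon W\to\tilde W$ be as in Lemma \ref{lem:W}(b). Applying $\Tw_j[2]$ to $u$ and $v$ gives $\tilde u\colon\tilde W\to Y$ and $\tilde v\colon Y\to\tilde W[-4]$. After rescaling these, $\tilde ut=u$ and $t[-4]v=\tilde v$. The twist $\Tw_j$ fixes $u_i$ and $v_i$ for $i\neq j$, and shifting $u$ and $v$ simultaneously does not change $\cH(u,v)$. So $\Tw_j$, applied to both components, gives an equivalence $\cC\to\cC(\tilde u,\tilde v)$ sending $U_i$ to $U_i[-2\delta_{ij}]$.

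The map $t$ induces morphisms $\cH(\tilde u,\tilde v)\leftarrow\cH(u,\tilde v)\to\cH(u,v)$ which preserve $1\otimes1$. Up to shift their cones are
\[
\hom(-,\cone t)\otimes\hom(\tilde W,-)\quad\text{and}\quad\hom(-,W)\otimes\hom(\cone t,-).
\]
The object $\cone t$ is orthogonal to all $Y_i$. Hence Lemma \ref{lem:links}(a) provides bimodules, independent of $i$, linking $U_i\in\cC(\tilde u,\tilde v)$ to $U_i\in\cC(u,\tilde v)$, and the latter to $U_i\in\cC$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is an extension $\cG$ of $\cC$ in which each $U_j$ is completable.
\end{lemma}

\begin{proof}
Fix $j$. Put $W'=L_j[-4]\oplus L_j[3]$, and let $v'\colon Y_j\to W'$ be $v_j$ followed by the shift of the map in Lemma \ref{lem:W}(c). Note that $v'\neq0$. Let $\cC'$ be the gluing of two copies of $\cA$ along $\cH(u_j,v')$ alone, and let $U'$ be the cone of $1\otimes1$. The cone $\cN$ of $\cH(u_j,v')\to\bigoplus_i\cH(u_i,v_i)$ has $\cN(-,Y_j)$ acyclic. So $U'$ is linked to $U_j$ by Lemma \ref{lem:links}(a).

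The object $E=(L_j)_{(2)}\in\cC'$ is exceptional, and $\Hom^*(E,U')$ is spanned by one map $f\colon E\to U'$. The computation leading to \eqref{eq:EndU} gives
\begin{align*}
\Hom^*(U',E)&=\bigl(\Hom^*(Y_j,W_j)\otimes\Hom^*(W',L_j)\bigr)^{<0},\\
\Hom^*(U',U')&=\QQ\oplus\bigl(\Hom^*(Y_j,W_j)\otimes\Hom^*(W',Y_j)\bigr)^{<0}.
\end{align*}
For the first line, let $y$ span $\Hom^*(Y_j,L_j)$. In $\Hom^*(Y_j,Y_j)\otimes y$, the class $\varepsilon\otimes y$ is hit by the tensor of degree $6$, and $1\otimes y$ is hit by $y$ in \eqref{eq:glue}.

The map $\Hom^*(W',L_j)\to\Hom^*(W',Y_j)$ is bijective. So composition with $f$ identifies $\Hom^*(U',E)$ with $\Hom^{<0}(U',U')$. For $E'=\cone f$ it follows that $\Hom^*(E,E')=0$ and $\Hom^*(E',E')=\Hom^*(U',E')=\QQ$. Thus $\cK_j=\langle E',E\rangle$ is an exceptional category in which $U'\oplus E$ is silting. Restricting the link, we see that a completable object of $\cK_j$ is linked to $U_j$.

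This remains true in any extension of $\cC$. Applying Lemma \ref{lem:links}(b) for $j=1,\dots,m$ in turn gives $\cG$.
\end{proof}

\subsection{Prescribing the Serre functor}
The last gluing is a twisted, proper variant of Keller's Calabi--Yau completion \cite{Keller}.

\begin{proposition}\label{prop:core}
For each $m\geq2$ there are an exceptional category $\cP_0$ of rank $16$, an extension $\cP$ of $\cP_0$, and pairwise orthogonal indecomposable objects $G_1,\dots,G_m\in\cP_0$ such that
\begin{enumerate}
\item[(a)] each $G_j$ is completable in $\cP$, and
\item[(b)] $\Se_\cP G_j\cong G_j[c_j]$ for pairwise distinct integers $c_1,\dots,c_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cG$ be as in Lemma \ref{lem:complete}. Compose the link of Lemma \ref{lem:shift} with the two links given by $\cC\subseteq\cG$. This yields a $\cG$-bimodule $\cB$ linking each $U_j$ to $U_j[-2j]$, by means of classes $\beta_j\in H^{-2j}\cB(U_j,U_j)$. For a large integer $s$ put
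\[
\cV(Z,Z')=(D\cB(Z',Z))[s],\qquad\cP=\cG\times_{\hom\oplus\cV}\cG.
\]
Let $\cP_0$ be generated by the two copies of $\cC$. For $Z\in\cG$ let $\hat Z$ be the cone of $(1,0)\colon Z_{(1)}\to Z_{(2)}$, and put $G_j=\hat U_j$. From \eqref{eq:glue} we get
\begin{gather*}
\hom(Z_{(1)},\hat U)=\cV(Z,U),\qquad\hom(\hat U,Z_{(2)})=\cV(U,Z)[-1],\\
\hom(\hat U,\hat Z)=\hom(U,Z)\oplus\cV(U,Z)[-1].
\end{gather*}
Hence if $T\in\cG$ is silting and $s$ is large, then $\hat T\oplus T_{(2)}$ is silting. This gives (a). The complex $\cB(U_i,U_j)$ is a shift of $\hom(U_i,U_j)$. So the $G_j$ are pairwise orthogonal, and $\End(G_j)=\QQ$ for large $s$ by \eqref{eq:EndU}.

Evaluation at $\beta_j$ is a functional on $\Hom^{c_j}(G_j,G_j)$, where $c_j=2j+1-s$. On the objects $Z_{(1)}$ and $Z_{(2)}$ it induces, up to shift, the pairings
\[
D\cB(U_j,Z)\otimes\hom(U_j,Z)\to\QQ,\qquad D\cB(Z,U_j)\otimes\hom(Z,U_j)\to\QQ
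\]
given by composing with $\beta_j$ and evaluating. Both are perfect by the definition of a link. This gives (b).
\end{proof}

\section{$\td$-rigid modules with too many summands}
\subsubsection*{Aim.} We prove Theorem \ref{C}. For large $m$ no silting object contains all the $G_j$, but after tensoring with a quiver of type $\mathbb{A}_m$ one silting object contains a Serre translate of each. Because the $c_j$ are distinct, the Chinese remainder theorem lets us align their orbits.

Two tools turn this into a statement about modules. The first embeds any exceptional category into the derived category of a fractionally Calabi--Yau algebra. The second transports the orbits to a $d$-cluster tilting subcategory of that derived category.

\subsection{Embedding into posets}
For a finite poset $P$, let $\Db(P)$ be the derived category of covariant functors from $P$ to $\m\QQ$. The projective $\Pi_p$ is constant on $\{q\mid q\geq p\}$ and zero elsewhere. For a Boolean lattice $F$ with maximum $\hat1$, we identify $\Db(P)$ with the objects of $\Db(P\times F)$ supported on $P\times\{\hat1\}$. The following construction is inspired by Hochster's formula.

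\begin{lemma}\label{lem:poset}
Let $P$ have a minimum and let $Y\in\Db(P)$. There is a Boolean lattice $F$ such that $\Db(P\times F)=\langle\Db(P),Z,E_1,\dots,E_t\rangle$, where $Z$ and the $E_i$ are exceptional and $\hom(-,Z)\simeq\hom(-,Y)$ on $\Db(P)$.
\end{lemma}

\begin{proof}
Consider a finite pointed simplicial complex $\Sigma$, viewed as its poset of faces including $\varnothing$. Let $\lambda\colon\Sigma\to P$ be an order-preserving map which sends the base point to the minimum. The augmented chain complexes of the subcomplexes $\Sigma_p=\{\sigma\mid\lambda\sigma\leq p\}$ form an object $C(\Sigma)\in\Db(P)$.

We claim that a shift of $Y$ has this form. After shifting, $Y$ is a complex of projectives in degrees $[1-2c,-c]$ for some $c\geq2$. It is thus built from $0$ by successively taking cones of maps $\Pi_p[i]\to Y'$ with $c-1\leq i\leq2c-2$. We start with a point, and suppose inductively that $Y'\cong C(\Sigma)$ with every $\Sigma_q$ being $(c-1)$-connected. The map is a class in $\tilde H_i(\Sigma_p;\QQ)$. By the rational Hurewicz theorem, a nonzero multiple of it is represented by a simplicial map from a triangulated $i$-sphere to $\Sigma_p$. Attach the simplicial mapping cone, and give all new simplices the label $p$. This realizes the cone of $\Pi_p[i]\to Y'$ and preserves the connectivity. The claim follows, and we may assume that $Y=C(\Sigma)$.

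Let $F$ be the lattice of subsets of a finite set which properly contains the vertices of $\Sigma$. The projectives $\Pi_{(\lambda\sigma,\sigma)}$ with $\sigma\in\Sigma$ generate a copy of $\Db(\Sigma)$ in $\Db(P\times F)$. The indecomposable projectives form a full exceptional sequence, so $\Db(P\times F)$ is an extension of $\langle\Db(P),\Db(\Sigma)\rangle$. The simple representations of $\Sigma$ form a full exceptional sequence which starts with the simple at $\varnothing$. Up to shift, the projective resolution of this simple is the augmented chain complex
\[
Z=\bigoplus_{\sigma\in\Sigma}\Pi_{(\lambda\sigma,\sigma)}[\dim\sigma].
\]
The restriction of $Z$ to $P\times\{\hat1\}$ is $C(\Sigma)$, and restriction is right adjoint to the inclusion of $\Db(P)$.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $P$ have a minimum, let $\Db(P)=\langle\cA,\cA'\rangle$, and let $\cG$ be an exceptional category which is an extension of $\cA$. For some Boolean lattice $F$, the inclusion of $\cA$ extends to an embedding of $\cG$ such that
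\[
\Db(P\times F)=\langle\cG,\cA',E_1,\dots,E_t\rangle,
\]
where the $E_i$ are exceptional and $\Hom^*(E_i,\Db(P))=0$.
\end{proposition}

\begin{proof}
Products of Boolean lattices are Boolean, so by induction we may assume that $\cG=\langle\cA,G\rangle$ with $G$ exceptional. Then $\cG$ is the gluing of $\cA$ and $\Db(\QQ)$ along $\hom(-,G)|_\cA$, and this module is represented by some $Y\in\cA$. Take $Z$ as in Lemma \ref{lem:poset}. Then $\cG\simeq\langle\cA,Z\rangle$. Since $\Hom^*(\cA',Z)=\Hom^*(\cA',Y)=0$, we may interchange $\cA'$ and $Z$ in the decomposition.
\end{proof}

\subsection{Mutation of $d$-cluster tilting subcategories}
We need two published results.
\begin{enumerate}
\item[(M)] \cite[Theorem 5.1]{IYo}. Let $\cU$ be a $d$-cluster tilting subcategory of a Hom-finite Krull--Schmidt triangulated category with Serre functor $\Se$. Let $\cE\subseteq\cU$ be functorially finite with $\Se\cE[-d]=\cE$. Then the cones of the left $\cE$-approximations of objects of $\cU$ form a $d$-cluster tilting subcategory.
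\item[(R)] \cite[Theorem 3.1]{IYa}. Let $\cE$ be a functorially finite presilting subcategory of a triangulated category $\cF$. Assume that for each $V\in\cF$ we have $\Hom^t(V,\cE)=0=\Hom^t(\cE,V)$ for $t\gg0$. Put $\cZ=\{V\mid\Hom^{>0}(V,\cE)=0=\Hom^{>0}(\cE,V)\}$. Then $\cZ/[\cE]\to\cF/\thick\cE$ is an equivalence.
\end{enumerate}
The next proposition is a derived-category form of the comparison between silting reduction and Calabi--Yau reduction in \cite{IYa}.

\begin{proposition}\label{prop:lift}
Let $A$ have finite global dimension. Suppose that $\cD=\Db(A)=\langle\cQ,\thick E\rangle$, with projection $\pi\colon\cD\to\cQ$. Let $\bar T\in\cQ$ and $X\in\cD$ be such that $T=\bar T\oplus E$ is silting and $X\oplus E$ is presilting. Put $\Phi=\Se_\cD^{-1}[d]$ and $\bar\Phi=\Se_\cQ^{-1}[d]$.

For all sufficiently large $d$ and every $K\geq0$ there is a locally bounded $d$-cluster tilting subcategory $\cU=\Phi\cU$ of $\cD$ with the following property. It contains $E$, and it contains every $X'\in\add X$ such that $\bar\Phi^i\pi X'\in\add\bar T[K]$ for some $i\geq0$.
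\end{proposition}

\begin{proof}
Use the bounded t-structure of $T$, whose cohomology functors are $\Hom^t(T,-)$ \cite{KY}. Choose $w\geq0$ with $X\in\add T[-w]*\dots*\add T[w]$. Let $d$ be so large that $\Phi T\in\cD^{\leq-w-1}$. Then $\Phi\cD^{\leq0}\subseteq\cD^{\leq-w-1}$, and hence
\begin{equation}\label{eq:XE}
\Hom^{>0}(X,\Phi^iE)=0=\Hom^{>0}(E,\Phi^iX)\qquad(i\geq0).
\end{equation}
Serre duality reads $\Hom^t(Y,Y')\cong D\Hom^{d-t}(\Phi Y',Y)$. It follows that $\Hom(Y,\Phi^iY')=0$ for fixed $Y,Y'$ and $\abs{i}\gg0$. So the additive closure of any $\Phi$-orbit is locally bounded and functorially finite. It also follows that
\begin{equation}\label{eq:TT}
\Hom^t(T,\Phi^iT)=0\quad\text{if }i\geq0\text{ and }t>0,\text{ or if }i<0\text{ and }t<d.
\end{equation}

\textbf{Step 1.} We show that $\cU_0=\add\{\Phi^iT\mid i\in\ZZ\}$ is $d$-cluster tilting. This is Iyama's construction \cite[Theorem 1.23]{Iy11}; see also \cite{HaI}. Rigidity follows from \eqref{eq:TT}. Let $Y$ be indecomposable with $\Hom^t(\cU_0,Y)=0$ for $0<t<d$. By duality $\Hom^1(\cD^{\geq d},\cD^{\leq0})=0$, so each $\Phi^iY$ lies in $\cD^{\leq0}$ or in $\cD^{\geq d}$. Moving along the orbit, we may assume that $Y\in\cD^{\leq0}$ and $\Phi^{-1}Y\in\cD^{\geq d}$. Then $\Hom^{>0}(T,Y)=0=\Hom^{>0}(Y,T)$, so $Y\in\add T$. The other orthogonal of $\cU_0$ is the same by duality.

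\textbf{Step 2.} We introduce a filtered version of $\cD$. Let $\cF$ be the perfect derived category of the tensor product of $A$ with the incidence category of the poset $\ZZ$. It is generated by the images of functors $\iota_i\colon\cD\to\cF$, for $i\in\ZZ$, with
\[
\Hom^*(\iota_iY,\iota_jY')=\begin{cases}\Hom^*(Y,Y'),&i\leq j,\\0,&i>j.\end{cases}
\]
Collapsing $\ZZ$ to a point gives a triangle functor $\rho\colon\cF\to\cD$ with $\rho\iota_i=1$. The object $\gamma_iY=\cone(\iota_{i-1}Y\to\iota_iY)$ satisfies $\rho\gamma_iY=0$ and
\begin{equation}\label{eq:gamma}
\Hom^t(\iota_jY',\gamma_iY)=\delta_{ji}\Hom^t(Y',Y),\qquad\Hom^t(\gamma_iY,\iota_jY')=\delta_{j,i-1}\Hom^{t-1}(Y,Y').
\end{equation}
Put $\cT=\add\{\iota_i\Phi^iT\mid i\in\ZZ\}$ and $\cE=\add\{\iota_i\Phi^iE\mid i\in\ZZ\}$. Both are presilting by \eqref{eq:TT}. The hypotheses of (R) hold for $\cE$. Indeed, an object $\iota_jY$ has nonzero morphisms to or from only finitely many $\iota_i\Phi^iE$, and the vanishing for $t\gg0$ follows from $\Phi\cD^{\leq0}\subseteq\cD^{\leq0}$. Let $\cZ$ be as in (R).

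\textbf{Step 3.} We construct $\cU$. Put $V_0=\iota_0\bar T$, and let $V_{k+1}$ be the cone of a left $\cE$-approximation of $V_k$. By induction $V_k\in\cZ\cap(\cT*\dots*\cT[k])$, and $V_k\cong\iota_0\bar T[k]$ in $\cF/\thick\cE$.

For $V\in\cT$ and $E'\in\cE$, the map $\Hom^t(V,E')\to\Hom^t(\rho V,\rho E')$ is bijective for $t<d$ and injective for $t=d$, by \eqref{eq:TT}. This property of $V$ is preserved by extensions and by $[1]$, so every $V_k$ has it. Thus $\rho$ sends our approximations to left approximations by $\add\{\Phi^iE\mid i\in\ZZ\}$. Applying (M) $K$ times shows that
\[
\cU=\add\{\Phi^i(\rho V_K\oplus E)\mid i\in\ZZ\}
\]
is $d$-cluster tilting.

\textbf{Step 4.} We show that $X'\in\cU$. Suppose that $V\in\cZ$ is isomorphic to $\iota_l\Phi^lY$ in $\cF/\thick\cE$, where $Y\in\cQ$. We have $\Hom^*(E,Y)=0$, and so $\Hom^*(\Phi Y,E)=0$ by duality. By \eqref{eq:gamma}, the object $\gamma_l\Phi^lY$ is therefore orthogonal to $\cE$. Hence the canonical morphism $V\cong\iota_l\Phi^lY\to\gamma_l\Phi^lY$ in the quotient lifts to $\cF$. Its cocone $V'$ lies in $\cZ$ and satisfies $\rho V'\cong\rho V$. Since $\Se_\cQ^{-1}=\pi\Se_\cD^{-1}$ on $\cQ$, in the quotient we have
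\[
V'\cong\iota_{l-1}\Phi^{l-1}(\Phi Y)\cong\iota_{l-1}\Phi^{l-1}(\bar\Phi Y).
\]
Start with $l=i$, $Y=\pi X'$ and $V=\iota_i\Phi^iX'$, which lies in $\cZ$ by \eqref{eq:XE}. After $i$ such steps we reach $V''\in\cZ$ with $\rho V''\cong\Phi^iX'$, and with $V''\cong\iota_0\bar\Phi^i\pi X'\in\add V_K$ in the quotient. By (R), $V''$ is a summand of a sum of copies of $V_K$ and an object of $\cE$. Applying $\rho$ gives $\Phi^iX'\in\cU$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}\label{subsec:proofC}
Take $m=17$ in Proposition \ref{prop:core}.

\subsubsection*{A module with too many summands.}
Apply Proposition \ref{prop:embed} with $P$ a point, $\cA=0$ and $\cG=\cP_0$. This makes $\Db(F_0)$ an extension of $\cP_0$ for some Boolean lattice $F_0$. Choose a silting object $E_0$ of ${}^\perp\cP_0$, shifted so that $X_0=G_1\oplus\dots\oplus G_m\oplus E_0$ is presilting. Then $\abs{X_0}=17+(\abs{F_0}-16)$. After shifting the embedding, $X_0$ is a minimal complex of projectives in degrees $[-r,0]$ for some $r\geq1$.

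Put $B=\QQ F_0\otimes R_r$. Let $N_j$ be the complex $G_j$ regarded as a $B$-module, and let $N_0$ be the $B$-module $E_0\oplus\Delta$. By Lemma \ref{lem:CT}, the module $N=N_0\oplus N_1\oplus\dots\oplus N_m$ satisfies
\begin{equation}\label{eq:N}
\Ext^{>0}_B(N,N)=0,\qquad\abs{N}=\abs{B}+1.
\end{equation}
The complexes concentrated in degree $0$ generate the subcategory $\Delta^\perp\simeq\Db(F_0)$ of $\Db(B)$. The projection onto it has kernel $\thick\Delta$, and it sends a $B$-module to the underlying complex. Therefore $\Db(B)=\langle\cP_0,\thick N_0\rangle$, and $N_j$ projects to $G_j$ for $j\geq1$.

\subsubsection*{A fractionally Calabi--Yau algebra.}
Let $S$ be the simple injective module over the linearly oriented quiver $\mathbb{A}_m$. The simple modules are $S,\tau S,\dots,\tau^{m-1}S$. So any $m$ consecutive objects $\Se^iS$ form a full exceptional sequence. Moreover $\Se^{m+1}S\cong S[m-1]$. Let $\cQ$ be the pretriangulated hull of $\cP\otimes\Db(\QQ\mathbb{A}_m)$. It is an extension of $\cP_0=\cP_0\otimes S$, and
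\[
\cQ=\langle\cP\otimes\Se S,\dots,\cP\otimes\Se^mS\rangle.
\]
The algebra $R_r$ is derived equivalent to $\QQ\mathbb{A}_{r+1}$, so $B$ is derived equivalent to the product of $F_0$ with a chain. Proposition \ref{prop:embed} thus gives a Boolean lattice $F$ such that $A=B\otimes\QQ F$ satisfies
\[
\Db(A)=\langle\cQ,\thick N_0,E_1,\dots,E_t\rangle,\qquad\Hom^*(E_i,\Db(B))=0.
\]
Here $B$-modules are regarded as $A$-modules supported at $\hat1\in F$. Shift the exceptional objects $E_i$ so that $N\oplus\bigoplus_iE_i$ is presilting, and put $E=N_0\oplus\bigoplus_iE_i$. Then $\Db(A)=\langle\cQ,\thick E\rangle$ and $\pi N_j=G_j\otimes S$ for $j\geq1$.

The algebra $A$ is basic and connected, and does not depend on $d$. It is derived equivalent to a tensor product of path algebras of type $\mathbb{A}$. Hence $\Se^a\cong[b]$ on $\Db(A)$ for some $a,b>0$; see \cite{HeI}.

\subsubsection*{Aligning the orbits.}
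Let $T_j\in\cP$ be a silting object containing $G_j$, and put $h=(m+1)\prod_{i<j}\abs{c_i-c_j}$. Choose integers $s_1\ll\dots\ll s_m\ll0$ with $s_j\equiv j(c_j-d)\pmod h$, and put
\[
\bar T=\bigoplus_{j=1}^m(T_j\otimes\Se^jS)[s_j].
\]
Then $\bar T\oplus E$ is silting. We make one choice for each residue of $d$ modulo $h$. Only finitely many objects $\bar T$ occur, so Proposition \ref{prop:lift} applies with $X=N$ for all sufficiently large $d$.

Put $q_j=(m+1)(d-c_j)-(m-1)$, which is positive for large $d$. By Proposition \ref{prop:core}(b), for every integer $n$ we have
\[
\bar\Phi^{(m+1)n-j}(G_j\otimes S)\cong(G_j\otimes\Se^jS)[nq_j+j(c_j-d)]\in\add\bar T[nq_j+\kappa_j],
\]
where $\kappa_j=j(c_j-d)-s_j$ is divisible by $h$. For $i\neq j$, the number $\gcd(q_i,q_j)$ divides $(m+1)(c_i-c_j)$, and so divides $h$. The congruences $K\equiv\kappa_j\pmod{q_j}$ are therefore compatible. Let $K$ be a large positive solution. Then $K=n_jq_j+\kappa_j$ with all $n_j\geq1$. Proposition \ref{prop:lift} now gives a locally bounded $d$-cluster tilting subcategory $\cU=\Phi\cU$ of $\Db(A)$ with $N\in\cU$.

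\subsubsection*{The self-injective algebra.}
Let $\hat A$ be the repetitive category of $A$, with Nakayama automorphism $\nu$. Happel's equivalence $\Db(A)\simeq\underline{\m}\,\hat A$ is the identity on $\m A$ and identifies $\nu$ with $\Se[1]$ \cite{Happel}. Darp\"o and Iyama proved the following \cite[Section 2.1]{DI}. If a locally bounded $d$-cluster tilting subcategory $\cU\subseteq\Db(A)$ satisfies $\nu^n\cU=\cU$ for some $n\geq1$, then the push-downs of its objects, together with the projectives, give a $d$-cluster tilting module over the self-injective algebra $\hat A/\nu^n$.

We have $\nu^a\cong[a+b]$ and $\Phi^a\cong[ad-b]$. So $\nu^n\cU=\cU$ whenever $a(ad-b)$ divides $n$. Write $d-1=k(a+b)+k'$ with $0\leq k'<a+b$. Over $\hat A$ we then have
\[
\td^-N\cong\nu^{ak}(\tau^-\Omega^{-k'}N).
\]
Only finitely many modules $\tau^-\Omega^{-k'}N$ occur, and each has finite support. Hence for large $d$ the modules $N$ and $\td^-N$ have disjoint supports. This is our last condition on $d$, and it fixes $d_0$.

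Let $n_0$ be a multiple of $a(ad-b)$ so large that the support of $\td^-N$ misses that of $\nu^{in_0}N$ for every $i\in\ZZ$. Put $\Lambda=\hat A/\nu^{en_0}$, and let $C$ be the $d$-cluster tilting module given by $\cU$. Let $N'\in\add C$ be the push-down of $\bigoplus_{i=0}^{e-1}\nu^{in_0}N$. It has no projective summands. By \eqref{eq:N} it has $e(\abs{B}+1)$ summands, and it is supported on at most $e\abs{B}$ vertices. Push-down commutes with $\Omega$ and $\tau$, so $N'$ and $\td^-N'$ have disjoint supports.

Let $Q$ be the sum of the indecomposable projective $\Lambda$-modules at the vertices outside the support of $N'$, and put
\[
M=\td^-N'\oplus Q\in\add C.
\]
As $\Lambda$ is self-injective, $\td M\cong N'$. Hence $\Hom(M,\td M)=0$, and
\[
\abs{M}\geq e(\abs{B}+1)+\abs{\Lambda}-e\abs{B}=\abs{\Lambda}+e.
\]
This proves the theorem over $\QQ$.

Finally, a generator-cogenerator $C$ is $d$-cluster tilting if and only if $\Ext^i(C,C)=0$ for $0<i<d$ and $\End(C)$ has global dimension at most $d+1$ \cite{Iy07}. This criterion and $\td$-rigidity are both preserved by extending scalars from $\QQ$. Such an extension does not decrease $\abs{M}$. It preserves $\abs{\Lambda}$ and connectedness, because $\Lambda/\rad\Lambda$ is a product of copies of $\QQ$. \qed

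\section{Summary and concluding remarks}
\subsection{Comparison to the Nakayama case}
For the algebras of \cite{RV}, three conditions on a $\td$-rigid pair are equivalent: being summand-maximal, having $\abs{\Lambda}$ summands, and giving a silting complex \cite[Theorems A and C]{RV}. In general no two of them are equivalent.

\begin{corollary}
Let $\Lambda$ and $C$ be as in Theorem \ref{C}, and consider $\td$-rigid pairs in $\add C$.
\begin{enumerate}
\item[(a)] Every summand-maximal pair has more than $\abs{\Lambda}$ summands, and its complex is not silting.
\item[(b)] Some pair with exactly $\abs{\Lambda}$ summands is not maximal, and its complex is not silting.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) holds because silting complexes have $\abs{\Lambda}$ summands. For (b), take a summand $M'$ of $M$ with $\abs{M'}=\abs{\Lambda}$. The pair $(M',0)$ can be enlarged to $(M,0)$, whereas a silting object cannot be enlarged to a presilting object with more summands \cite{AI}.
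\end{proof}

\subsection{What remains open}
The status of \eqref{eq:bound} for arbitrary finite-dimensional algebras is as follows.
\[
\begin{array}{l|cccc}
 & d=1 & d=2 & 3\leq d<d_0 & d\geq d_0\\\hline
d\text{-presilting pairs} & \text{true \cite{AIR}} & \text{true} & \text{false} & \text{false}\\
\td\text{-rigid pairs} & \text{true \cite{AIR}} & \text{true} & \text{open} & \text{false}
\end{array}
\]
Our counterexample in the bottom row needs characteristic zero, because Lemma \ref{lem:poset} uses the rational Hurewicz theorem. Theorem \ref{A} concerns only the number of summands. In its two cases we do not know whether equality in \eqref{eq:bound} forces $\mathbf{P}^\bullet_{(M,P)}$ to be silting.

\end{document}
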